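\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathcal E}
\newcommand{\e}{\mathbf e}
\DeclareMathOperator{\gen}{gen}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\numberwithin{equation}{section}

\begin{document}
\title[Genus theta series and interpolation]{Genus theta series, interpolation and bases of Eisenstein series of prime level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Katsurada and Schulze-Pillot that definite as well as indefinite genus theta series furnish bases for the Siegel Eisenstein series of odd prime level and quadratic character. Linear independence comes from a Riemann sum, and the indefinite series are obtained from the definite ones by Lagrange interpolation.
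\end{abstract}
\maketitle

\section{Introduction}

By Siegel's theorem, the average of the theta series over a genus of positive definite quadratic forms is an Eisenstein series. Katsurada and Schulze-Pillot proved a converse for odd prime level $p$, nontrivial quadratic character, degree $n$ and weight $k\ge n+1$ \cite[Theorem 5.1]{KS}. There are $k$ definite genera, of determinants $p^{2r+1}$ with $0\le r<k$, and the theta series of any $n+1$ of them form a basis of the space of Eisenstein series. The same holds for the holomorphic series attached to the genera of a fixed signature $(2k-2-4j,2+4j)$.

Their proof has three parts:
\begin{itemize}
\item[(i)] a computation of the action of Hecke operators on genus theta series, which produces the indefinite series as modular forms;
\item[(ii)] the fact that the $p$-adic densities are polynomials in $p^r$;
\item[(iii)] the linear independence of these densities, which is then carried over to the Fourier coefficients.
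\end{itemize}
Parts (ii) and (iii) rest on recursion formulas for Siegel series. Hironaka and Sato found a much shorter proof of these two parts, see \cite[Remark 5.12 b)]{KS}, the report \cite{Bo}, and their later paper with B\"ocherer \cite{BHS}. Combined with (i), this is the simplest earlier proof of the whole theorem that we know of. For definite forms and $k>n+1$ one can also use Walling's explicit version of Siegel's theorem \cite{Wa}, which is obtained by computing values at the cusps.

We show that (i) and (iii) can be omitted altogether. In Section 3 a Riemann sum gives the linear independence of the definite series. In Section 4 we prove (ii) with one addition: a single polynomial serves for all signatures $(2k-2s,2s)$, if it is evaluated at $(-1)^sp^r$. Interpolating $n+1$ definite series then yields in Section 5 both the existence of the indefinite series and their basis property, together with an explicit formula for them. We use no Hecke operators, no independence or nonvanishing results for local densities, and no analytic theory of indefinite forms.

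The expansion of local densities in Gauss sums used in Section 4 is not new. It goes back to Siegel and is the method of Sato and Hironaka \cite{SH}; to our knowledge it is also that of \cite{BHS}, whose text we have not been able to consult. The limits in Section 3 are, up to roots of unity, the well known values of theta series at the cusps \cite{BS,Wa}, and lattices of different determinants were combined in \cite{BN} to control the behaviour at all cusps. Our contribution is the short way in which these two computations give the full theorem.

\section{Preliminaries}

Throughout, $p$ is an odd prime, $\chi$ is the Legendre symbol modulo $p$, and
\[
1\le n\le k-1,\qquad p\equiv(-1)^k \bmod 4 .
\]
We write $\e(z)=\exp(2\pi iz)$. A lattice $L$ carries a nondegenerate integer valued quadratic form $q$. Its determinant and its dual $L^\#$ refer to $B(x,y)=q(x+y)-q(x)-q(y)$, and its level is the least common denominator of $q(L^\#)$. For ${\bf x}\in L^n$ put $q({\bf x})=(\frac12B(x_i,x_j))$; this lies in the set ${\mathcal H}_n(\Z)$ of half-integral symmetric matrices. The lattice $(L,bq)$ is denoted by ${}^bL$, and $H^t$ is the orthogonal sum of $t$ copies of the hyperbolic plane $H$, with form $xy$.

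For $0\le r<k$ and $0\le s\le k$ we say that $L$ has \emph{type $(r,s)$} if it has level $p$, determinant $p^{2r+1}$ and signature $(2k-2s,2s)$. Among the lattices of this signature and of level dividing $p$, these are exactly the ones with character $\chi$.

For positive definite $L$ let
\[
\vartheta^{(n)}(L,Z)=\sum_{{\bf x}\in L^n}\e(\tr(q({\bf x})Z)),
\]
and let $\vartheta^{(n)}(\gen L)$ be the mean of the $\vartheta^{(n)}(L')$ over the classes $L'$ in the genus of $L$, with weights proportional to $|O(L')|^{-1}$. For type $(r,0)$ these series belong to $M_k(\Gamma_0^{(n)}(p),\chi)$.

For $L$ of any type and positive definite $T\in{\mathcal H}_n(\Z)$, the local density at a prime $\ell$ is
\[
\alpha_\ell(L,T)=\ell^{j(\frac{n(n+1)}2-2kn)}\,
\#\{{\bf x}\in (L/\ell^jL)^n\mid q({\bf x})\equiv T \bmod \ell^j{\mathcal H}_n(\Z)\}
\]
for all large $j$. We put
\begin{equation}\label{product}
a(L,T)=c\,(\det T)^{k-\frac{n+1}2}(\det L)^{-\frac n2}\prod_\ell\alpha_\ell(L,T),
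\end{equation}
where $c=c(k,n)>0$ is the constant in Siegel's formula. (In \cite{KS} the exponent of $\det L$ is printed as $\frac n2$. Such a rescaling does not affect spans or bases.)

Next we recall the Eisenstein series. Write $\gamma=\left(\begin{smallmatrix}*&*\\C&D\end{smallmatrix}\right)$ for elements of $Sp_n(\Z)$, let $\Gamma_\infty$ be the subgroup with $C=0$, and put $\chi(\gamma)=\chi(\det D)$ on $\Gamma_0^{(n)}(p)$. To a function $\phi$ on $Sp_n(\Z)$ with $\phi(\beta\gamma\delta)=\chi(\beta)\phi(\gamma)\chi(\delta)$ for $\beta\in\Gamma_\infty$, $\delta\in\Gamma_0^{(n)}(p)$ one attaches
\[
E(Z,w;\phi)=\sum_{\gamma\in\Gamma_\infty\backslash Sp_n(\Z)}
\phi(\gamma)\det(CZ+D)^{-k}(\det \operatorname{Im}\gamma Z)^w .
\]
For $k>n+1$ this converges at $w=0$; for $k=n+1$ one uses analytic continuation in $w$. The space $\E$ of holomorphic Eisenstein series consists of those values $E(Z,0;\phi)$ which exist and are holomorphic in $Z$. The double cosets $\Gamma_\infty\gamma\Gamma_0^{(n)}(p)$ are classified by the rank of $C$ modulo $p$, so
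\begin{equation}\label{dim}
\dim\E\le n+1 .
\end{equation}

As in \cite{KS}, we take Siegel's theorem for definite lattices as known.

\begin{theorem}[Siegel]\label{siegel}
Let $L$ have type $(r,0)$. Then $\vartheta^{(n)}(\gen L)$ belongs to $\E$, and its Fourier coefficient at a positive definite $T$ is $a(L,T)$.
\end{theorem}

See \cite{Si} and \cite[Section 6.8]{Ki}. In the boundary case $k=n+1$ the first assertion is the version for anisotropic spaces in \cite{KR}, applied to the Gaussian times the characteristic function of $(L\otimes\widehat\Z)^n$. We do not need to know which $\phi$ occurs.

For $L$ of type $(r,s)$ with $s>0$, the genus theta series $\vartheta^{(n)}(\gen L)$ in the sense of \cite[Theorem 4.3]{KS} is the form in $M_k(\Gamma_0^{(n)}(p),\chi)$ whose coefficient at every positive definite $T$ is $a(L,T)$. There is at most one such form, since a nonzero modular form whose coefficients at all positive definite $T$ vanish has weight less than $n/2$ \cite{Re,Fr}. Its existence is not assumed and will be proved in Section 5.

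\section{Definite theta series and Riemann sums}

\begin{proposition}\label{independent}
Let $L_0,\dots,L_n$ be positive definite lattices of rank $2k$ with distinct determinants. Then the series $\vartheta^{(n)}(\gen L_j)$ are linearly independent.
\end{proposition}

\begin{proof}
For positive definite $L$ of rank $2k$ put $\theta(y)=\sum_{x\in L}\exp(-\pi yB(x,x))$. In the Euclidean space $(L\otimes\R,B)$ the lattice $\sqrt y\,L$ has covolume $y^k\sqrt{\det L}$. Hence $y^k\sqrt{\det L}\;\theta(y)$ is a Riemann sum for $\int_{\R^{2k}}\exp(-\pi|x|^2)\,dx=1$ and tends to $1$ as $y\to0$. Clearly $\theta(1/y)$ tends to $1$ as well.

For $0\le\nu\le n$ let $Z_\nu(y)=i\diag(y,\dots,y,1/y,\dots,1/y)$, with $\nu$ entries $y$. Then
\[
y^{k\nu}\vartheta^{(n)}(L,Z_\nu(y))=(y^k\theta(y))^\nu\,\theta(1/y)^{n-\nu}
\longrightarrow(\det L)^{-\nu/2}\qquad(y\to0).
\]
The determinant is constant on a genus, so $\vartheta^{(n)}(\gen L)$ gives the same limit. A relation $\sum_jc_j\vartheta^{(n)}(\gen L_j)=0$ therefore implies $\sum_jc_j(\det L_j)^{-\nu/2}=0$ for $0\le\nu\le n$. This is a Vandermonde system, so all $c_j$ vanish.
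\end{proof}

\section{Genera of level $p$ and local densities}

We first list the genera, using the standard classification of quadratic spaces and local lattices \cite[\S\S63, 72, 81, 92, 93]{OM}. Let $K$ be the $\Z_p$-lattice with form $x^2+(-1)^{k-1}py^2$.

\begin{lemma}\label{genera}
For each $(r,s)$ the lattices $L$ of type $(r,s)$ form exactly one genus. For $\ell\ne p$ the class of $L_\ell$ is independent of $(r,s)$, and
\begin{equation}\label{jordan}
L_p\cong H^{k-1-r}\perp{}^pH^r\perp{}^vK
\end{equation}
with a unit $v$ for which $(-1)^s\chi(v)$ is independent of $(r,s)$.
\end{lemma}

\begin{proof}
For $\ell\neq p$ the lattice $L_\ell$ has to be even unimodular of rank $2k$ and determinant $p$, up to squares of units. There is exactly one such class; for $\ell=2$ this uses $(-1)^kp\equiv1\bmod4$.

The two Jordan components of $L_p$ must have the odd ranks $2(k-1-r)+1$ and $2r+1$. Up to scaling, each is therefore a sum of hyperbolic planes and one unary lattice. Comparing determinants gives \eqref{jordan} with a unit $v$, which matters only through $\chi(v)$.

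The $\Q_p$-space spanned by \eqref{jordan} does not depend on $r$. Since $K\otimes\Q_p$ represents no nonsquare unit, Witt's cancellation theorem shows that the two values of $\chi(v)$ give nonisometric spaces, hence opposite Hasse invariants. The Hasse invariant at infinity is $(-1)^s$. Thus the product formula holds for exactly one value of $\chi(v)$, and for this value $(-1)^s\chi(v)$ is independent of $(r,s)$. The product formula is necessary and sufficient for a rational space with these completions to exist, and that space contains a lattice with the prescribed completions \cite[72:1, 81:14]{OM}.
\end{proof}

\begin{proposition}\label{polynomial}
For each positive definite $T\in{\mathcal H}_n(\Z)$ there is a polynomial $P_T$ of degree at most $n$ such that
\[
p^{rn}a(L,T)=P_T((-1)^sp^r)
\]
for all $(r,s)$ and all $L$ of type $(r,s)$.
\end{proposition}

\begin{proof}
By \eqref{product} and Lemma \ref{genera}, $p^{rn}a(L,T)$ is $\alpha_p(L,T)$ times a factor independent of $(r,s)$. So it suffices to treat $\alpha_p(L,T)$. Choose $N=p^j$ large enough to compute this density for all the finitely many types.

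For a $\Z_p$-lattice $M$ and $b\in\Z/N\Z$ let $g_M(b)$ be the mean value of $\e(bq(x)/N)$ over $x\in M/NM$. It is multiplicative in orthogonal sums, and $g_M(0)=1$. Suppose that $b/N$ has exact denominator $p^f$, where $f\ge0$. Then $g_H(b)=p^{-f}$ by orthogonality of characters. Moreover, the ordinary Gauss sum $\sum_{t \bmod N}\e(bt^2/N)$ is multiplied by $\chi(v)^f$ when $b$ is multiplied by a unit $v$. If $b\ne0$, then $\pm pb/N$ has denominator $p^{f-1}$, and so
\[
g_{\,{}^pH}(b)=p\,g_H(b),\qquad
g_{\,{}^vK}(b)=\chi(v)^f\chi(v)^{f-1}g_K(b)=\chi(v)g_K(b).
\]
Writing $g$ for the function belonging to type $(0,0)$, we get from Lemma \ref{genera}
\begin{equation}\label{gauss}
g_{L_p}(b)=(-1)^sp^r\,g(b)\qquad(b\neq0).
\end{equation}

Now let $R$ run over the symmetric $n\times n$ matrices over $\Z/N\Z$. Orthogonality of characters gives
\[
\alpha_p(L,T)=\sum_R\e(-\tr(RT)/N)\cdot N^{-2kn}\sum_{{\bf x}\in(L/NL)^n}\e(\tr(Rq({\bf x}))/N).
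\]
As $p$ is odd, we can fix for each $R$ a decomposition $R=U\diag(b_1,\dots,b_n)\,{}^tU$ with $U\in GL_n(\Z/N\Z)$. For ${\bf y}={\bf x}U$ we have $\tr(Rq({\bf x}))=\sum_ib_iq(y_i)$, so the mean over ${\bf x}$ is $\prod_ig_{L_p}(b_i)$. By \eqref{gauss}, $\alpha_p(L,T)$ is the value at $X=(-1)^sp^r$ of
\[
\sum_R\e(-\tr(RT)/N)\prod_{i:\,b_i\ne0}\bigl(Xg(b_i)\bigr).
\]
This polynomial has degree at most $n$ and does not depend on $(r,s)$.
\end{proof}

\section{Spaces of genus theta series for arbitrary signature}

The cases $s=0$ and $s=2j+1$ of the following theorem give all assertions of \cite[Theorem 5.1]{KS}.

\begin{theorem}\label{main}
Let $p$ be an odd prime, $1\le n\le k-1$ and $p\equiv(-1)^k\bmod4$. For $0\le r<k$ and $0\le s\le k$, the unique genus of level $p$, determinant $p^{2r+1}$ and signature $(2k-2s,2s)$ has a genus theta series $\vartheta_{r,s}$ of degree $n$. The space $\E$ of holomorphic Eisenstein series of weight $k$ and character $\chi$ for $\Gamma_0^{(n)}(p)$ has a basis $F_0,\dots,F_n$ such that
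\begin{equation}\label{curve}
\vartheta_{r,s}=p^{-rn}\sum_{\nu=0}^n\bigl((-1)^sp^r\bigr)^\nu F_\nu
\qquad\text{for all } r,s.
\end{equation}
For each fixed $s$, any $n+1$ of the $k$ series $\vartheta_{0,s},\dots,\vartheta_{k-1,s}$ form a basis of $\E$. In particular, all these signatures give the same span, of dimension $n+1$.
\end{theorem}

\begin{proof}
Since $n<k$, Lemma \ref{genera} provides the definite series $\vartheta_{0,0},\dots,\vartheta_{n,0}$. They lie in $\E$ by Theorem \ref{siegel} and are linearly independent by Proposition \ref{independent}. By \eqref{dim} they form a basis of $\E$.

Let $F(X)=\sum_{\nu=0}^nF_\nu X^\nu$, with $F_\nu\in\E$, be the interpolation polynomial determined by
\[
F(p^r)=p^{rn}\vartheta_{r,0}\qquad(0\le r\le n).
\]
Its values span $\E$, so its $n+1$ coefficients form a basis of $\E$.

For positive definite $T$, the Fourier coefficient of $F(X)$ at $T$ is a polynomial in $X$ of degree at most $n$. By Theorem \ref{siegel} and Proposition \ref{polynomial} it agrees with $P_T$ at $1,p,\dots,p^n$, hence everywhere. For $L$ of any type $(r,s)$, the modular form $p^{-rn}F((-1)^sp^r)$ therefore has the coefficient $a(L,T)$ at every positive definite $T$. Thus $\vartheta_{r,s}$ exists and is given by \eqref{curve}.

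For fixed $s$ the numbers $(-1)^sp^r$ are distinct. By \eqref{curve} and Vandermonde's determinant, any $n+1$ of the $\vartheta_{r,s}$ form a basis of $\E$.
\end{proof}

\begin{corollary}\label{lagrange}
For all $r,s$ one has
\[
\vartheta_{r,s}=\sum_{i=0}^n p^{(i-r)n}
\Biggl(\prod_{\substack{0\le j\le n\\ j\ne i}}\frac{(-1)^sp^r-p^j}{p^i-p^j}\Biggr)\vartheta_{i,0}.
\]
\end{corollary}

\begin{proof}
This is Lagrange's formula for $F((-1)^sp^r)$.
\end{proof}

\begin{remark}
\begin{itemize}
\item[a)] Signatures may be mixed. By \eqref{curve}, any $n+1$ series $\vartheta_{r,s}$ with distinct pairs $(r,s\bmod2)$ form a basis of $\E$.

\item[b)] The functions $\phi$ of Section 2 form a space of dimension at most $n+1$, and $\dim\E=n+1$. So also for $k=n+1$ every $E(Z,w;\phi)$ is regular at $w=0$, with a value holomorphic in $Z$. The definition of $\E$ thus excludes none of these series.

\item[c)] Take $p=5$, $k=2$, $n=1$ and put $t=\e(Z)$. The definite genera consist of the root lattice $A_4$ and of its rescaled dual, with $\vartheta_{0,0}=1+20t+30t^2+60t^3+60t^4+\cdots$ and $\vartheta_{1,0}=1+10t^2+\cdots$. For signature $(2,2)$, Corollary \ref{lagrange} gives
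\[
\vartheta_{0,1}=\tfrac32\vartheta_{0,0}-\tfrac52\vartheta_{1,0}=-1+30t+20t^2+\cdots.
\]
These are the first coefficients of $\vartheta_{0,0}|T(2)$, in agreement with \cite[Theorem 4.3]{KS}.
\end{itemize}
\end{remark}

\end{document}
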